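\documentclass[10pt,twoside]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fatline}[1]{\noindent{\bf #1}\par}
\newcommand{\proofend}{\par\noindent$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{A computer-friendly construction of the monster\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be Conway's $196884$-dimensional representation of the monster
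$\M$ over $\Z[\half]$. Seysen has given explicit generators of $\M$, each
acting in at most six Hadamard steps, and has thus made it possible to compute
in $\rho$ modulo any odd number.

We extend this construction to all moduli, keeping the generators and the
number of steps. For this purpose we prove Conway's conjecture of 1985 that
the lattice spanned by the identity of the Griess algebra, the transposition
vectors and their products is unimodular. We also show that the
$196883$-dimensional constituent of $\rho$ has exactly six invariant lattices
up to scaling.

The least common denominator of all entries of all matrices $\rho(g)$ turns
out to be $2^{11}$. Computation modulo $2^k$ can be done in registers of $k+14$
bits, and we determine the exact precision needed for each co-ordinate.
Finally, six Hadamard steps are optimal: every non-monomial matrix $\rho(g)$
has a row with at least $64$ nonzero entries.
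\end{abstract}

\noindent{\bf Key Words:}
Monster group, Griess algebra, integral representation, unimodular lattice

\smallskip
\noindent MSC2020: 20C34, 20D08, 20C10, 11H56

\section{Introduction}

Let $\M$ be the monster, and let $\rho$ be its representation of dimension
$196884$ in the form that Conway \cite{Con} gave to the construction of Griess
\cite{Gri}. Seysen \cite{Sey20} has completed Conway's formulas to an explicit
generating set of $\M$. It consists of a monomial subgroup $N_{x0}$ and two
elements $\tau,\xi$, each of which acts by monomial operations and at most six
Hadamard steps. The matrices have entries in $\Z[\half]$, so one obtains a fast
representation $\rho_m$ modulo every \emph{odd} number $m$. The later
algorithms in \cite{Sey22} and the computations in \cite{HS} have the same
restriction.

The purpose of this paper is to remove that restriction. In
Theorem~\ref{thm:modm} we obtain a representation $\rho_m$ over $\Z/m\Z$ for
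\emph{every} $m$. The same generators act on it in at most six Hadamard steps,
carried out modulo $2^{14}m$. For odd $m$ it is the representation in
\cite{Sey20}. For $m=2$ it contains the irreducible representation of dimension
$196882$. Linton, Parker, Walsh and Wilson \cite{LPWW} have constructed the
latter on a computer from $3$-local subgroups, with different generators.

For an even modulus we need an invariant lattice, and we must know its position
relative to the basis of $\rho$. Conway \cite{Con} describes a candidate $L$,
due to Norton. It is spanned by the identity of the Griess algebra, the
transposition vectors, and the products of two transposition vectors. He reports
Norton's result that $L$ is an integral lattice closed under multiplication,
with cyclic dual quotient of order a power of~$4$, and he conjectures that $L$
is unimodular. We prove this conjecture in Theorem~\ref{thm:L}, without
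assuming Norton's result. The main step is Theorem~\ref{thm:six}, which lists
all invariant lattices in the $196883$-dimensional constituent of $\rho$.

The closest earlier result is due to Carnahan \cite{Car}. Following work of
Borcherds and Ryba \cite{BR} and of Dong and Griess \cite{DG}, he obtains a
self-dual integral form of the moonshine module by gluing cyclic orbifolds. So
an invariant unimodular lattice of rank $196884$ is known to exist. That lattice
is not given in Conway's co-ordinates. The introduction of \cite{Car} also
notes that Norton's lattice appears to be incompatible with the form
constructed there. Our proofs do not use vertex algebras.

We also show that the construction is optimal in three respects, as long as
Conway's basis is kept. Theorem~\ref{thm:denom} gives the least common
denominator of the entries of the matrices $\rho(g)$, $g\in\M$, in each
position. It is $2^9$, $2^{10}$ or $2^{11}$. Theorem~\ref{thm:precision} shows
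that no other invariant lattice permits a smaller precision of the
co-ordinates. By Theorem~\ref{thm:steps} every element outside $N_{x0}$ needs
at least six Hadamard steps.

One difference from the odd case remains. For even $m$ a vector of $\rho_m$ has
several stored forms, and we have no closed formula for a basis of $L$ that
would single out one of them. We compare stored vectors by a randomized test
with one-sided error, whose error probability is bounded in
Theorem~\ref{thm:test}. Apart from the published facts listed in
section~\ref{sec:rho}, all proofs can be checked by hand. We do not report an
implementation.

\section{The representation $\rho$ and its transposition vectors}
\label{sec:rho}

\subsection{The basis, the generators and the Griess algebra}
\label{sec:basis}

The material in this subsection is taken from \cite{Sey20}, sections 5--10. The
group $\M$ acts from the right on the rational vector space
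\[
 V=300_x\oplus 98280_x\oplus 98304_x .
\]
Here $300_x$ is the space of symmetric $24\times24$ matrices. The space
$98280_x$ is spanned by vectors $X_r=-X_{-r}$, where $r$ is a short element of
the extraspecial group $Q_{x0}=2_+^{1+24}$. Such an $r$ determines a vector
$\pm\lambda_r$ of norm $4$ in the Leech lattice $\Lambda$. By the norm of a
vector we always mean its scalar product with itself.

We write $(.,.)$ for the invariant scalar product in \cite{Sey20}, and we put
\[
 \ip{v,w}=2(v,w).
\]
Norms and dual lattices in $V$ refer to $\ip{.,.}$. The orthogonal basis $\cB$
of $V$ is the union of the following three sets. The last two columns define
numbers $\nu_b$ and $\kappa_b=\nu_b\ip{b,b}$ for $b\in\cB$.
\begin{equation}\label{eq:basis}
\begin{array}{|c|c|r|c|c|c|}
\hline
 \mbox{set}&\mbox{vectors }b&\mbox{number}&\ip{b,b}&\nu_b&\kappa_b\\ \hline
 \cB_1& X_r,\ d^\pm\otimes_1 i&196584&2&16&32\\
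 \cB_2& (ij)_1,\ i\neq j&276&4&16&64\\
 \cB_3& (ii)_1&24&2&32&64\\ \hline
\end{array}
\end{equation}
The matrix $(ij)_1$ has entries $1$ in positions $(i,j)$ and $(j,i)$, and $0$
elsewhere. Let $\Gamma$ be the $\Z$-span of $\cB$, and let $\rho(g)$ be the
matrix of $g$ with respect to $\cB$.

The group $\M$ is generated by $N_{x0}$, $\tau$ and $\xi$, and it preserves
$\Gamma[\half]$. The subgroup $N_{x0}$ is monomial. Together with $\xi$ it
generates $G_{x0}=2_+^{1+24}.\mathrm{Co}_1$, which acts on $300_x$ as the
automorphism group of $\Lambda$ does. The triality element $\tau$ has
order~$3$. It fixes $(ii)_1$, and for $i\neq j$ it maps
\begin{equation}\label{eq:tau}
 (ij)_1\mapsto X_{ij}-X_{ij}^+\mapsto X_{ij}+X_{ij}^+ ,\qquad
 X_i\mapsto 1^-\otimes_1 i\mapsto 1^+\otimes_1 i .
\end{equation}
The Leech vectors belonging to $X_{ij}$, $X^+_{ij}$ and $X_i$ have the shapes
$(4,-4,0^{22})$, $(4,4,0^{22})$ and $(-3,1^{23})$, divided by $\sqrt8$. Let
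$V_X$ be the span of the $49152$ basis vectors $X_r$ for which $\sqrt8\lambda_r$
has odd co-ordinates. The images of these vectors under $\tau$ and $\tau^2$ are,
up to sign, the basis vectors of $98304_x$.

A \emph{Hadamard step} is a matrix composed of monomial blocks and blocks
$c\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ with
$c\in\{\half,1\}$. Collecting the factors $\half$ in the formulas of
\cite{Sey20}, sections 8.1 and 9.4--9.6, we obtain:
\begin{itemize}
\item[(H)] For $g\in N_{x0}\cup\{\tau^{\pm1},\xi^{\pm1}\}$ the matrix $\rho(g)$
 is a direct sum of blocks $2^{-e}H$ with $0\le e\le3$. Here $H$ is a product of
 integral monomial matrices and at most six integral Hadamard steps.
\end{itemize}
The largest blocks of $\tau^{\pm1}$ are $64\times64$ matrices with all entries
$\pm\frac18$. On $98304_x$ the elements $\xi^{\pm1}$ act by tensor products of
Hadamard matrices of sizes $16$ and $4$, scaled by $\frac14$ and $\half$.

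The Griess algebra product $*$ is invariant under $\M$, the form
$\ip{v*v',v''}$ is symmetric in its three arguments, and $\Gamma[\half]$ is
closed under $*$. For $A,A'\in300_x$ and $\lambda_r\ne\pm\lambda_s$ we have
\begin{equation}\label{eq:prod}
\begin{gathered}
 A*A'=2(AA'+A'A),\qquad A*X_r=(\lambda_rA\lambda_r^\top)X_r,\\
 X_r*X_s=X_{rs}\ \mbox{ if $rs$ is short},\qquad X_r*X_s=0\ \mbox{ otherwise.}
\end{gathered}
\end{equation}
Multiplication with $300_x\oplus98280_x$ preserves $98304_x$. The identity
$\one$ of the algebra is one quarter of the unit matrix, so $\ip{\one,\one}=3$.
Its orthogonal complement $W$ is the absolutely irreducible representation of
dimension $196883$.

\subsection{Transposition vectors}
\label{sec:transp}

For a short $r\in Q_{x0}$ put
\[
 t_r=2\lambda_r\otimes\lambda_r-8X_r .
\]
These vectors lie in a single orbit $\cT$ of $\M$, whose members are called
\emph{transposition vectors}. They satisfy $\ip{t,\one}=4$. We use the following
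facts from \cite{Con} and the ATLAS \cite{Atlas}. See also \cite{HS},
section~2.1, where $t/4$ is called an axis, and the table of Norton--Sakuma
algebras in \cite{IPSS}, where the axes are the idempotents $t/64$.

\begin{itemize}
\item[(T1)] There is an equivariant bijection $t\mapsto\iota_t$ from $\cT$ onto
 the class 2A of $\M$, which maps $t_r$ to $r$. The stabilizer $C_t$ of $t$ is a
 maximal subgroup of $\M$. It is a perfect group $2.B$ with centre generated by
 $\iota_t$, where $B$ is the baby monster.
\item[(T2)] The self-adjoint map $v\mapsto t*v$ has the eigenvalues $64,16,2,0$.
 The eigenspace for $64$ is $\Q t$. The eigenspace $Y_t$ for $16$ is an
 irreducible representation of $B$ of dimension $4371$. The involution $\iota_t$
 acts as $-1$ on the eigenspace for $2$ and as $1$ on the other eigenspaces.
\item[(T3)] For $t,t'\in\cT$ exactly the following cases occur:
\[
\begin{array}{c|ccccccccc}
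 \mbox{class of }\iota_t\iota_{t'}&\rm1A&\rm2A&\rm2B&\rm3A&\rm3C&\rm4A&\rm4B&\rm5A&\rm6A\\ \hline
 \ip{t,t'}&256&32&0&13&4&8&4&6&5
\end{array}
\]
 An element of class 6A has its square in 3A and its cube in 2A.
\item[(T4)] If $\iota_t\iota_{t'}=\iota_{t''}$ then $t*t'=8(t+t'-t'')$.
\item[(T5)] Let $t_0,t_1,t_2$ belong to the three involutions of a subgroup
 $S_3$ whose elements of order $3$ are in 3A. Then
 $u=\frac13(4t_0+4t_1+2t_2-t_0*t_1)$ does not depend on the ordering of
 $t_0,t_1,t_2$, and $u*u=90u$.
\end{itemize}

Let $\mathrm{pr}_t$ be the orthogonal projection onto $Y_t$. Checking each
eigenspace in (T2), we find for all $v\in V$:
\begin{align}
 t*v&=v-v\iota_t+16\,\mathrm{pr}_t(v)+\tfrac14\ip{v,t}\,t,\label{eq:ad}\\
 t*(t*v)&=16\,t*v+12\ip{v,t}\,t+14(v\iota_t-v).\label{eq:ad2}
\end{align}

\subsection{Two facts from representation theory}

\begin{itemize}
\item[(R1)] A nontrivial irreducible representation of $\M$ has dimension at
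 least $196883$ in characteristic $0$, and at least $196882$ in every
 characteristic. A nontrivial irreducible representation of $B$ in
 characteristic $2$ has dimension at least $4370$. See \cite{GS,Jan}.
\item[(R2)] The restriction of $W$ to the subgroup $3^{1+12}.2.\mathrm{Suz}.2$
 of $\M$ has irreducible constituents of dimensions $143$, $65520$, $17496$ and
 $113724$. The first of them is the fixed space of $3^{1+12}$, and it affords
 the irreducible character $\chi_{143}$ of $\mathrm{Suz}$. See \cite{LPWW,BW}.
\end{itemize}

\section{The invariant lattices in $W$}
\label{sec:lattices}

A lattice in a vector space is always of full rank, and $U^*$ is the dual of a
lattice $U$ in the space spanned by $U$. We write $\Z_{(p)}$ for the ring of
rationals with denominator prime to $p$. We abbreviate $\Z_{(2)}$ to $R$, and we
write $RU$ for the $R$-span of $U$. An inclusion of lattices may be checked
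separately over $R$ and over $\Z[\half]$.

\subsection{The lattices $T$ and $D$}
\label{sec:TD}

Let $T$ be the $\Z$-span of $\cT$, and let $D$ be the $\Z$-span of the
differences $t-t'$ with $t,t'\in\cT$. By (T3) both are integral and even. Since
$\ip{t,\one}=4$ for all $t$, we have $D=T\cap W$.

\begin{Lemma}\label{lem:frame}
We have $\nu_b b\in T$ for all $b\in\cB$. Hence $32\Gamma\subset T$ and
$T[\half]=\Gamma[\half]$.
\end{Lemma}

\fatline{Proof}
The definition of $t_r$ gives
\begin{equation}\label{eq:pair}
 t_{-r}-t_r=16X_r,\qquad t_{-r}+t_r=4\lambda_r\otimes\lambda_r .
\end{equation}
The first equation and its images under $\tau^{\pm1}$ settle the case
$b\in\cB_1$. By the second equation $T$ contains
$8((ii)_1+(jj)_1\pm(ij)_1)$ for $i\ne j$. The difference of these two vectors
is $16(ij)_1$, and their sum is $\sigma_{ij}=16((ii)_1+(jj)_1)$. For distinct
$i,j,k$ we have $32(ii)_1=\sigma_{ij}+\sigma_{ik}-\sigma_{jk}$. Finally, $t_r$
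lies in the invariant module $\Gamma[\half]$, so $T\subset\Gamma[\half]$.
\proofend

\subsection{Lattices without trivial quotients}

If a group $G$ acts on a module $U$, we write $[U,G]$ for the span of the
vectors $vg-v$ with $v\in U$, $g\in G$. Let $I$ be the augmentation ideal of
$\Z G$. Then $I/I^2\cong G/[G,G]$. So for a perfect group $G$ the module
$E=[U,G]$ satisfies $E=[E,G]$. In particular this holds for $D=[T,\M]$.

The next lemma is a variant of the familiar argument for lattices that remain
irreducible modulo $p$, see e.g.\ Thompson \cite{Tho}.

\begin{Lemma}\label{lem:cyclic}
Let $G$ be a perfect group, and let $E\subset E'$ be $G$-invariant
$\Z_{(p)}$-lattices of rank $n$ with $E=[E,G]$ and $E\not\subset pE'$. Assume
that all nontrivial irreducible $\F_pG$-modules have dimension at least $n-1$.
Then $E'/E$ is cyclic and $[E',G]\subset E$.
\end{Lemma}

\fatline{Proof}
The image of $E$ in $E'/pE'$ is nonzero and has no nonzero quotient with trivial
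action. So its dimension is at least $n-1$, and $E'/(E+pE')$ has order at most
$p$. Thus the finite $p$-group $E'/E$ is cyclic. Its automorphism group is
abelian, so $G$ acts trivially on it.
\proofend

\subsection{The dual quotient of $D$}
\label{sec:dual}

\begin{Theorem}\label{thm:six}
The group $D^*/D$ is cyclic of order $12$, and $\M$ acts trivially on it. Every
invariant lattice in $W$ is a rational multiple of exactly one of the six
lattices between $D$ and $D^*$.
\end{Theorem}

\fatline{Proof}
The vector $16X_r\in D$ has norm $512$. For $t_0,t_1,t_2$ as in (T5) we have
\begin{equation}\label{eq:243}
 \ip{t_0-t_1,\,t_0-t_2}=256-13=243 .
\end{equation}
So there is no prime $p$ with $D\subset pD^*$. By (R1) we may apply
Lemma~\ref{lem:cyclic} at each prime. Hence $D^*/D$ is cyclic with trivial
action.

An invariant lattice in $W$ has a unique rational multiple $U$ such that
$D\subset U$ and $D\not\subset pU$ for all primes $p$. All lattices between $D$
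and $D^*$ satisfy these conditions. Conversely, for any such $U$
Lemma~\ref{lem:cyclic} gives $[U,\M]\subset D$. Since
$\ip{v,dg-d}=\ip{vg^{-1}-v,d}$ and $D=[D,\M]$, it follows that $U\subset D^*$.

It remains to compute $\det D=|D^*/D|$. Let $p$ be odd. By
Lemma~\ref{lem:frame} the lattice $\Z_{(p)}D$ is the orthogonal complement of
the primitive vector $\one$ in the self-dual lattice $\Z_{(p)}\Gamma$. As $\one$
has norm $3$, the odd part of $\det D$ is $3$. By (\ref{eq:basis}) the
determinant of $\Gamma$ is a square, so $3\det D$ is a square too. An even
lattice of odd rank has even determinant. Thus
\[
 \det D=3\cdot4^a\qquad\mbox{with } a\ge1 .
\]

We bound $a$ by means of (R2) and the following data from \cite{Atlas}. The
group $6.\mathrm{Suz}$ has a faithful irreducible character $\psi$ of degree
$12$, and $\psi\bar\psi=1+\chi_{143}$. The group $\mathrm{Suz}$ has a subgroup
$S\cong L_2(25)$ of order $7800$, and $S$ has no nontrivial complex projective
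representation of degree less than $12$. So $\psi$ remains irreducible on the
preimage of $S$. By Schur's lemma the restriction of $\chi_{143}$ to $S$ does
not contain the trivial character.

Let $h_1,\dots,h_{7800}$ be preimages in $3^{1+12}.2.\mathrm{Suz}$ of the
elements of $S$. We have just shown that the element
\[
 \Bigl(\sum_{g\in3^{1+12}}g\Bigr)(h_1+\dots+h_{7800})
\]
of $\Z\M$ annihilates $W$. On $D^*/D$ it acts as multiplication by
$3^{13}\cdot7800$. Thus $4^a$ divides $7800=8\cdot975$, and $a=1$.
\proofend

Let $K$ be the lattice between $D$ and $D^*$ with $|K/D|=2$.

\begin{Corollary}\label{cor:norm}
Let $w\in RD^*$. Then $w\in RK$ if and only if $\ip{w,w}\in R$, and $w\in RD$ if
and only if $\ip{w,w}\in2R$. The $R$-lattice $RK$ is self-dual.
\end{Corollary}

\fatline{Proof}
Let $w_0$ generate the cyclic group $RD^*/RD$ of order $4$. The pairing on this
group with values in $\Q/R$ is nondegenerate, so $4\ip{w_0,w_0}$ is a unit of
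$R$. Since $D$ is even, a vector $nw_0+d$ with $n\in\Z$, $d\in RD$ has norm
$n^2\ip{w_0,w_0}$ modulo $2R$. This gives both equivalences. It also shows that
$RK=RD+2Rw_0$ is integral, and we have $\det K=3$.
\proofend

\section{The Conway--Norton lattice $L$}
\label{sec:L}

\begin{Definition}
Let $L$ be the $\Z$-span of the vectors $\one$, $t$ and $t*t'$ with
$t,t'\in\cT$.
\end{Definition}

\subsection{Products of three transposition vectors}

\begin{Lemma}\label{lem:baby}
For $t,t'\in\cT$ and $g\in C_t$ we have $t*(t'g-t')\in RT$.
\end{Lemma}

\fatline{Proof}
Put $E=[T\cap Y_t,C_t]$, so that $E=[E,C_t]$. We first find two vectors of $E$
whose scalar product is not divisible by $32$.

By (T3) there is a dihedral group of order $12$, generated by two involutions of
class 2A, whose product $h$ is in 6A and satisfies $h^3=\iota_t$. Let $\iota$ be
one of these two involutions. For $n\in\Z/6\Z$ let $q_n$ be the transposition
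vector of $\iota h^n$. Then $q_nh=q_{n+2}$, and $\ip{q_n,q_{n+l}}$ is $5,13,32$
for $l=1,2,3$. Put $d=q_0-q_3$. By (T4) we have $t*d=16d$, so $d\in T\cap Y_t$.
The vectors $d,dh,dh^2$ have norm $448$ and mutual scalar products
$13+13-5-5=16$. So the vectors $d-dh$ and $d-dh^2$ of $E$ have scalar product
$432=16\cdot27$.

As $Y_t$ is irreducible, $E$ is a lattice in $Y_t$. Let $e$ be maximal with
$E\subset2^eE^*$. Then $0\le e\le4$. By (R1), Lemma~\ref{lem:cyclic} applies to
the group $B$ and the lattices $RE\subset2^eRE^*$. Hence
$[16E^*,C_t]\subset RE$.

We have $\mathrm{pr}_t(t')\in E^*$, because $E\subset T$. So the vector
$v=t'g-t'$ satisfies $16\,\mathrm{pr}_t(v)\in RE$. It also satisfies
$\ip{v,t}=0$ and $v-v\iota_t\in T$. Now the lemma follows from (\ref{eq:ad}).
\proofend

\begin{Lemma}\label{lem:triple}
For $t,t'\in\cT$ the vector $t*t'$ lies in $T^*$, and its norm is an even
integer.
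\end{Lemma}

\fatline{Proof}
Fix $t,t''\in\cT$, and put $f(t')=\ip{t*t',t''}$. This lies in $\Z[\half]$,
since $\Gamma[\half]$ is closed under $*$. If $t=t''$ then
$f(t')=64\ip{t,t'}\in\Z$.

Assume $t\neq t''$. By Lemma~\ref{lem:baby} the function $f$, taken modulo $R$,
is invariant under $C_t$. Since $f(t')=\ip{t''*t',t}$, it is invariant under
$C_{t''}$ as well. These are different maximal subgroups, so they generate $\M$.
Thus $f$ is constant modulo $R$. As $f(t)=64\ip{t,t''}$, all its values lie in
$R\cap\Z[\half]=\Z$.

Put $l=\ip{t,t'}$. From (\ref{eq:ad2}) we obtain
\[
 \ip{t*t',t*t'}=\ip{t*(t*t'),t'}
   =1024\,l+12\,l^2+14\bigl(\ip{t'\iota_t,t'}-256\bigr),
\]
which is even.
\proofend

\subsection{An explicit vector in $L$}
\label{sec:u}

Fix an index $i$. Let $t_0=2\lambda_i\otimes\lambda_i-8X_i$ be the transposition
vector of the element $x_i$ of $Q_{x0}$. From now on we put $t_1=t_0\tau$ and
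$t_2=t_0\tau^2$. Let $a_j$ be the co-ordinates of $\sqrt8\lambda_i$, so $a_i=-3$
and $a_j=1$ for $j\ne i$. Then
\[
 t_0=\Delta+A-8X_i,\qquad \Delta=\tfrac14\sum_j a_j^2\,(jj)_1,\qquad
 A=\tfrac14\sum_{j<k}a_ja_k\,(jk)_1 .
\]
By (\ref{eq:tau}) we have $\ip{t_0,t_1}=\ip{\Delta,\Delta}=13$. The element
$x_i$ inverts $\tau$, see \cite{Sey20}, Theorem~5.1. So (T5) applies, and we
write $u$ for the resulting vector.

\begin{Lemma}\label{lem:u}
The vector $u$ lies in $L$, and
\[
 u=\tfrac34\sum_j(jj)_1+\tfrac14\sum_{j<k}\bigl((jk)_1+2X_{jk}\bigr)
   -2\sum_j\bigl(X_j+1^-\otimes_1j+1^+\otimes_1j\bigr).
\]
\end{Lemma}

\fatline{Proof}
We have $t_1=\Delta+A\tau-8X_i\tau$. By (\ref{eq:prod}) the vector $3u$ lies in
the span of $300_x$, $V_X$, $98304_x$ and the vectors $X_{jk},X^+_{jk}$. It is
fixed by $\tau$, so its components in $300_x$ and $V_X$ determine it.

The component in $300_x$ is $10\Delta+4A-4\Delta^2-2(\Delta A+A\Delta)$. Its
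entries on and off the diagonal are
\[
 \tfrac14(10a_j^2-a_j^4)=\tfrac94\qquad\mbox{and}\qquad
 \tfrac18(8-a_j^2-a_k^2)\,a_ja_k=\tfrac34 .
\]
From (\ref{eq:prod}) we get $X_i*\Delta=\frac{13}4X_i$ and
$X_i*(A\tau)=-\frac34\sum_{j\ne i}X_j$. So the component in $V_X$ is
$-32X_i+8X_i*(\Delta+A\tau)=-6\sum_jX_j$. This proves the formula. Finally,
$3u\in L$ and $128u\in32\Gamma\subset L$, so $u\in L$.
\proofend

\subsection{$L$ is unimodular}
\label{sec:unimod}

\begin{Theorem}\label{thm:L}
\hphantom{a}
\begin{enumerate}
\item $L=L^*$ and $L[\half]=\Gamma[\half]$.
\item $L=T+\Z\one+\Z u$. So $\one$, $t_0$ and $u$ generate $L$ as a
 $\Z\M$-module.
\item $L$ is closed under the product $*$.
\item The image $\bar T$ of $T$ in $L/2L$ is an irreducible $\F_2\M$-module of
 dimension $196882$. The scalar product modulo $2$ is nondegenerate on $\bar T$.
\end{enumerate}
\end{Theorem}

\fatline{Proof}
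We have $T\subset L\subset\Gamma[\half]=T[\half]$, and $\Gamma[\half]$ is
self-dual over $\Z[\half]$. So it suffices to prove the first two statements
over $R$. Put
\[
 U=R\one\oplus RK,\qquad U_0=R\one\oplus RD .
\]
By Corollary~\ref{cor:norm} the $R$-lattice $U$ is self-dual. It contains $U_0$
with index $2$.

Let $v\in T^*$ be a vector of even norm such that $n=\ip{v,\one}$ is an integer.
Its projection $v-\frac n3\one$ onto $W$ lies in $D^*$ and has norm
$\ip{v,v}-n^2/3$. Corollary~\ref{cor:norm} shows that $v\in U$, and that
$v\in U_0$ if and only if $n$ is even.

For $v=t\in\cT$ we have $n=4$. So $L_0=T+\Z\one$ satisfies $RL_0=U_0$, and
\begin{equation}\label{eq:TD}
 T\subset 4R\one\oplus RD .
\end{equation}
By Lemma~\ref{lem:triple} we may also take $v=t*t'$, with $n=\ip{t,t'}$. Hence
$L\subset U$. For $t_0*t_1$ we have $n=13$, so $u\notin U_0$. Thus
$RL=U=RL_0+Ru$, which proves the first two statements.

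Since $L=L^*$, the third statement means that $\ip{v*v',v''}$ is an integer for
$v,v',v''\in L_0\cup\{u\}$. Either two of the arguments are in $L_0$, or two are
equal to $u$. In both cases their product is in $L$, by the definition of $L$ or
by $u*u=90u$. So its scalar product with the remaining argument is an integer.

By (\ref{eq:TD}) the module $\bar T$ is the image of $RD$ in $U/2U$. So it is
isomorphic to $RD/2RK$, which has dimension $196882$. Since $D=[D,\M]$, it has a
nontrivial irreducible quotient, and by (R1) it is irreducible. The scalar
product on $\bar T$ is nonzero by (\ref{eq:243}), so its radical vanishes.
\proofend

\section{The denominators of $\rho$}
\label{sec:denom}

We now show that the multiples $\nu_bb$ in Lemma~\ref{lem:frame} cannot be
halved in $L$.

\begin{Lemma}\label{lem:primitive}
For all $b\in\cB$ we have $\nu_bb\notin2L$.
\end{Lemma}

\fatline{Proof}
Up to sign, each of the sets $\cB_1,\cB_2,\cB_3$ lies in one orbit of $\M$. In
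the proof of Lemma~\ref{lem:frame} we have
$16X_r\equiv4\lambda_r\otimes\lambda_r$ and $16(ij)_1\equiv\sigma_{ij}$
modulo~$2T$. The vector $32(ii)_1$ is an integral combination of the
$\sigma_{ij}$, and hence also of the $4\lambda_r\otimes\lambda_r$. So if the
lemma fails for any $b$, then $16(ii)_1\in L$. We assume this.

We have $16(ii)_1=2\mu\otimes\mu$ for a vector $\mu\in\Lambda$ of norm $8$. The
automorphism group of $\Lambda$ is transitive on such vectors, so $L$ contains
$2\mu\otimes\mu$ for all of them. The vectors of $\Lambda$ supported on a fixed
octad form a lattice $\sqrt2E_8$, which contains $\sqrt2A_8$. For these facts
see \cite{CS}, Chapters 4 and 10. Let $\Pi\in300_x$ be the sum of the $(ii)_1$
over that octad.

The lattice $A_8$ has $378$ pairs of opposite vectors of shape
$(1^2,-1^2,0^5)$. They give $378$ pairs $\pm\mu$ of norm $8$ in $\Lambda$. The
sum of the corresponding tensors $\mu\otimes\mu$ is invariant under the
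irreducible reflection group $S_9$ of $A_8$, and it has trace $378\cdot8$. So it
is equal to $378\,\Pi$. Hence $756\,\Pi\in L$. As $32\,\Pi\in L$, we conclude
that $4\Pi\in L$.

Let $t$ be uniformly distributed on $\cT$. Then $Z=\ip{4\Pi,t}$ is a random
variable with integer values. The mean of $t$ is $\frac43\one$, and
$\ip{4\Pi,\one}=16$, so $Z$ has mean $21+\frac13$. The inequality
$(Z-21)(Z-22)\ge0$ shows that $Z$ has variance at least $\frac29$.

On the other hand, the projections of $4\Pi$ and $t$ onto $W$ have norms
$\frac{512}3$ and $\frac{752}3$. Since $W$ is absolutely irreducible, Schur's
orthogonality relations give the variance of $Z$ as
\[
 \frac{512}{3}\cdot\frac{752}{3}\cdot\frac1{196883}
  =\frac{8192}{37701}<\frac{8378}{37701}=\frac29 .
\]
This is a contradiction.
\proofend

\begin{Theorem}\label{thm:denom}
Let $b,b'\in\cB$. As $g$ runs through $\M$, the entries of $\rho(g)$ in row $b$
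and column $b'$ have the least common denominator $\nu_b\kappa_{b'}$. Its value
is:
\[
\begin{array}{c|ccc}
 & b'\in\cB_1&b'\in\cB_2&b'\in\cB_3\\ \hline
 b\in\cB_1\cup\cB_2&2^9&2^{10}&2^{10}\\
 b\in\cB_3&2^{10}&2^{11}&2^{11}
\end{array}
\]
\end{Theorem}

\fatline{Proof}
The entry is
\[
 \frac{\ip{bg,b'}}{\ip{b',b'}}
  =\frac{\ip{\nu_bbg,\ \nu_{b'}b'}}{\nu_b\kappa_{b'}} .
\]
The numerator on the right is an integer by Lemma~\ref{lem:frame}. By
Lemma~\ref{lem:primitive} the vectors $\nu_bb$ and $\nu_{b'}b'$ have nonzero
images in $\bar T$. By Theorem~\ref{thm:L} the orbit of the first image spans
$\bar T$, and the second image is not orthogonal to $\bar T$. So the numerator
is odd for some $g$.
\proofend

\begin{Corollary}
Any entry of the rational matrix $\rho(g)$ can be recovered from its residue
modulo $2^{13}-1$.
\end{Corollary}

\fatline{Proof}
By (\ref{eq:basis}) and the Cauchy--Schwarz inequality an entry has absolute
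value at most $\sqrt2$. So $2^{11}$ times the entry is an integer of absolute
value less than $2900$.
\proofend

Thus a single modulus of the shape $2^k-1$ preferred in \cite{Sey20} gives exact
rational entries, however long the word representing $g$ may be.

\section{The representation $\rho$ modulo an arbitrary number}
\label{sec:modm}

\begin{Definition}
For any integer $m>1$ let $\rho_m$ be the representation of $\M$ on the free
$\Z/m\Z$-module $L/mL$.
\end{Definition}

By Theorem~\ref{thm:L} this module carries the Griess algebra and a
nonsingular scalar product. For odd $m$ it is $\Gamma[\half]/m\Gamma[\half]$, so
our notation agrees with \cite{Sey20}. The vector $t_0$ generates the
irreducible submodule $\bar T$ of $\rho_2$.

\subsection{The operation of the generators on $\rho_m$}

The co-ordinate of $v\in L$ at $b\in\cB$ is $\ip{v,\nu_bb}/\kappa_b$. So it lies
in $\kappa_b^{-1}\Z$, and we have
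\begin{equation}\label{eq:sandwich}
 32\,\Gamma\subset L\subset\tfrac1{64}\,\Gamma .
\end{equation}
We call the list of the co-ordinates of $64v$, taken modulo $2^{11}m$, a
\emph{stored form} of the element $v+mL$ of $\rho_m$.

\begin{Theorem}\label{thm:modm}
Let $m>1$ be arbitrary. An element $\bar v$ of $\rho_m$ is determined by any of
its stored forms. Let $g\in N_{x0}\cup\{\tau^{\pm1},\xi^{\pm1}\}$. Then the
following procedure turns a stored form of $\bar v$ into a stored form of
$\bar vg$.
\begin{enumerate}
\item Lift the entries arbitrarily to residues modulo $2^{14}m$.
\item For each block $2^{-e}H$ of $\rho(g)$ in {\rm(H)}, multiply the
 corresponding entries by $H$ modulo $2^{14}m$. This takes monomial operations
 and at most six Hadamard steps.
\item Divide the results by $2^e$ and reduce them modulo $2^{11}m$. The division
 is always exact.
\end{enumerate}
\end{Theorem}

\fatline{Proof}
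Let the stored form come from $v\in L$. Let $a\in\Gamma$ be any integral vector
congruent to it modulo $2^{11}m$. Then $a=64v'$ with $v'-v\in32m\Gamma$. By
(\ref{eq:sandwich}) we have $v'\in v+mL$. This proves the first assertion.

Now let $a$ represent the residues chosen in step~1. Since $v'g\in L$, the
vector $a\rho(g)=64v'g$ is integral. Step~2 computes $2^e$ times its
co-ordinates modulo $2^{14}m$. As $e\le3$, step~3 yields these co-ordinates
modulo $2^{11}m$.
\proofend

In particular, no precision is lost along a word in the generators. For $m=2^k$
it suffices to use additions, subtractions and shifts in registers of $k+14$
bits, ignoring overflow. So $16$-bit arithmetic is enough for $\rho_2$ and
$\rho_4$.

Between two operations the entries can be packed more tightly. The next theorem
gives the exact limit for reducing a single co-ordinate.

\begin{Theorem}\label{thm:precision}
Let $U$ be any invariant lattice in $V$, let $b\in\cB$, and let $\alpha>0$ be a
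rational number with $\alpha b\in mU$. Then the co-ordinates at $b$ of the
vectors of $U$ take at least $\nu_b\kappa_bm$ values modulo $\alpha$. Equality
holds for $U=L$ and $\alpha=\nu_bm$.
\end{Theorem}

\fatline{Proof}
The lattice $U$ contains $(\alpha/m)\,bg$ for all $g\in\M$, including $g=1$. By
Theorem~\ref{thm:denom} the co-ordinates of these vectors at $b$ generate the
group $\frac{\alpha}{\nu_b\kappa_bm}\Z$. This proves the bound. For $U=L$ we
have $\nu_bmb\in mL$, and the co-ordinates at $b$ lie in $\kappa_b^{-1}\Z$.
\proofend

For $m=2^k$ this means $k+9$, $k+10$ and $k+11$ bits for a co-ordinate at
$\cB_1$, $\cB_2$ and $\cB_3$, respectively.

\subsection{Comparing two vectors of $\rho_m$}

To compare two stored forms we have to decide whether a vector $v\in L$ lies in
$mL$. Write $m=2^km'$ with $m'$ odd. Since $L[\half]=\Gamma[\half]$, we have
$v\in m'L$ if and only if $m'$ divides all entries of the stored form. Since
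$L=L^*$, we have $v\in2^kL$ if and only if $2^k$ divides $\ip{v,w}$ for all
$w\in L$. Scalar products modulo $m$ can be computed from arbitrary integral
lifts of stored forms.

It turns out that a few vectors $w$ suffice. Let $g_1,\dots,g_{31}$ be
independent and uniformly distributed in $\M$. We call
\[
 w=(t_0-t_1)(1+g_1)(1+g_2)\cdots(1+g_{30})\,g_{31}\in T
\]
a \emph{test vector}. Its stored form is obtained by applying $31$ group
elements. The construction imitates the random subproducts of Erd\H{o}s and
R\'enyi \cite{ER}, and the mean square estimate below is the one underlying
Gowers's work on quasirandom groups \cite{Gow}.

\begin{Theorem}\label{thm:test}
Let $v\in L\setminus2^kL$, and assume that $2^k$ divides $\ip{v,\one}$ and
$\ip{v,u}$. Then a test vector $w$ satisfies $\ip{v,w}\not\equiv0\pmod{2^k}$
with probability greater than $\frac25$.
\end{Theorem}

\fatline{Proof}
Dividing $v$ by a power of $2$, we reduce to the case $k=1$. By
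Theorem~\ref{thm:L} the vector $v$ then defines a nonzero linear form on
$\bar T$. Put $w_0=t_0-t_1$ and $w_j=w_{j-1}(1+g_j)$. Let $\beta_j$ be the mean
of the function
\[
 \phi_j(h)=(-1)^{\ip{v,w_jh}},\qquad h\in\M,
\]
and put $\gamma_j=1-|\beta_j|$.

By (\ref{eq:243}) the image of $w_0$ in $\bar T$ is nonzero. So $\bar T$ has a
basis consisting of $196882$ vectors $w_0h_l$. For each $h$ at least one of the
values $\phi_0(h_lh)$ is $-1$. Thus $\phi_0$ takes the value $-1$ with
probability at least $1/196882$. From $w_0(1+\tau+\tau^2)=0$ we get
$\phi_0(h)\phi_0(\tau h)\phi_0(\tau^2h)=1$. So $\phi_0$ takes the value $1$ with
probability at least $\frac13$. Hence $\gamma_0\ge2/196882>10^{-5}$.

Fix $g_1,\dots,g_{j-1}$, and put $f=\phi_{j-1}-\beta_{j-1}$. Then $f$ has mean
$0$ and mean square $s=1-\beta_{j-1}^2$. Since
$\phi_j(h)=\phi_{j-1}(h)\phi_{j-1}(g_jh)$, we have
\[
 \beta_j=\beta_{j-1}^2+c(g_j),\qquad
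 c(g)=\frac1{|\M|}\sum_{h\in\M}f(h)f(gh).
\]
Decomposing the regular representation, we may write
$c(g)=\sum_\pi\mathrm{tr}(\pi(g)A_\pi)$. Here $\pi$ runs over the nontrivial
irreducible unitary representations of $\M$, and the $A_\pi$ are positive
semidefinite with $\sum\mathrm{tr}A_\pi=s$. By the orthogonality relations and
(R1) the mean square of $c$ is
\[
 \sum_\pi\frac{\mathrm{tr}(A_\pi^2)}{\dim\pi}\le\frac{s^2}{196883}.
\]
So we have $|c(g_j)|\le s/10$, except with probability at most $100/196883$.
That inequality implies
\[
 \gamma_j\ge F(\gamma_{j-1}),\qquad F(\gamma)=\tfrac9{10}\gamma(2-\gamma).
\]

With probability greater than $0.98$ this holds for all $j\le30$. The function
$F$ is increasing on $[0,1]$, and $F(\gamma)\ge\min(\frac32\gamma,\half)$. Since
$(\frac32)^{27}>5\cdot10^4$, we then have $\gamma_{27}\ge\half$,
$\gamma_{28}\ge0.675$, $\gamma_{29}\ge0.8$ and $\gamma_{30}\ge0.86$. In that
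case $\phi_{30}(g_{31})=-1$ holds with probability at least $0.43$. Finally,
$0.98\cdot0.43>\frac25$.
\proofend

Test vectors can be computed once and then reused. Suppose that we take scalar
products with $\one$, $u$ and $100$ independent test vectors. Then equal
elements of $\rho_m$ are always recognized as equal. Two different elements,
chosen independently of the test vectors, are confused with probability less
than $(\frac35)^{100}<2^{-73}$.

\section{Six Hadamard steps are necessary}
\label{sec:steps}

One might hope to speed up the construction by replacing $\tau$ and $\xi$ with
other elements of $\M$. The gap between $32$ and $256$ in (T3) shows that there
are no sparser ones.

\begin{Theorem}\label{thm:steps}
For every $g\in\M\setminus N_{x0}$ the matrix $\rho(g)$ has a row with at least
$64$ nonzero entries. Hence $\rho(g)$ is not a product of monomial matrices and
fewer than six Hadamard steps. Both bounds are attained by $\tau$ and $\xi$.
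\end{Theorem}

\fatline{Proof}
A product of monomial matrices and $n$ Hadamard steps has at most $2^n$ nonzero
entries in each row. So by (H) it suffices to prove the first assertion. Let
$g\in\M$ be such that all rows of $\rho(g)$ have at most $63$ nonzero entries.
We show that $g\in N_{x0}$.

For $n=0,1,2$ put $Q_n=\tau^{-n}Q_{x0}\tau^n$. The central involutions of these
three extraspecial groups are the nontrivial elements of a four-group. Its
normalizer in $\M$ is $N_0=N_{x0}\cup N_{x0}\tau\cup N_{x0}\tau^2$, see
\cite{Sey20}, section~5.

We split $\cB_1$ into the three families of basis vectors lying in $98280_x$,
$V_X\tau$ and $V_X\tau^2$, and we number them $n=0,1,2$. By (\ref{eq:pair}) each
$b$ in family $n$ comes with a pair $P_b=\{t,t'\}\subset\cT$, such that
$16b=t-t'$ and $\iota_t,\iota_{t'}\in Q_n$. Different members of one family have
disjoint pairs.

Call $b\in\cB_1$ \emph{exceptional} if $P_bg$ is disjoint from $P_{b'}$ for all
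$b'\in\cB_1$. The scalar product of two different transposition vectors lies
between $0$ and $32$. So for an exceptional $b$ and all $b'\in\cB_1$ we have
\[
 |(bg,b')|=\tfrac1{512}\,|\ip{16bg,16b'}|\le\tfrac{64}{512}=\tfrac18 .
\]
As $(bg,bg)=1$, the vector $bg$ must have a nonzero co-ordinate in $300_x$. This
leaves at most $62$ nonzero co-ordinates at $\cB_1$. So the projection $A_b$ of
$bg$ onto $300_x$ satisfies $(A_b,A_b)\ge1-\frac{62}{64}=\frac1{32}$. The
vectors $bg$, $b\in\cB_1$, are orthonormal for $(.,.)$, and hence
$\sum_b(A_b,A_b)\le300$. Thus there are at most $9600$ exceptional vectors.

So each family has at least $49152-9600=39552$ members that are not exceptional.
Therefore $g^{-1}Q_ng$ has at least $39552$ elements in $Q_0\cup Q_1\cup Q_2$,
and there is an $n'$ with
\[
 |g^{-1}Q_ng\cap Q_{n'}|\ge13184>2^{13}.
\]
An abelian subgroup of $2_+^{1+24}$ has order at most $2^{13}$, so this
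intersection is not abelian. Its commutator subgroup is then the centre of
$g^{-1}Q_ng$, and also the centre of $Q_{n'}$. As this holds for each $n$, the
element $g$ normalizes the four-group. Thus $g\in N_0$.

The matrices $\rho(\tau^{\pm1})$ have rows with $64$ nonzero entries, and
$N_{x0}$ is monomial. So $g$ is not in $N_{x0}\tau^{\pm1}$, and $g\in N_{x0}$.
\proofend

\section*{Notation}

\begin{tabular}{lll}
Symbol & Description & Section\\[1ex]
$\cB$, $\cB_1,\cB_2,\cB_3$ & The basis of $V$ and its three parts & \ref{sec:basis}\\
$C_t$ & The stabilizer $2.B$ of $t\in\cT$ & \ref{sec:transp}\\
$D$ & The lattice spanned by the differences $t-t'$ & \ref{sec:TD}\\
$\Gamma$ & The lattice spanned by $\cB$ & \ref{sec:basis}\\
$\iota_t$ & The involution belonging to $t\in\cT$ & \ref{sec:transp}\\
$K$ & The lattice between $D$ and $D^*$ with $|K/D|=2$ & \ref{sec:dual}\\
$L$ & The Conway--Norton lattice & \ref{sec:L}\\
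$\nu_b$, $\kappa_b$ & Powers of $2$ attached to $b\in\cB$ & \ref{sec:basis}\\
$R$ & The ring of rationals with odd denominator & \ref{sec:lattices}\\
$\rho_m$ & The representation on $L/mL$ & \ref{sec:modm}\\
$\cT$, $T$ & The transposition vectors and their $\Z$-span & \ref{sec:transp}, \ref{sec:TD}\\
$\bar T$ & The image of $T$ in $L/2L$ & \ref{sec:unimod}\\
$t_0,t_1,t_2$, $u$ & Explicit vectors of $L$ & \ref{sec:u}\\
$V$, $\one$, $W$ & The Griess algebra, its identity, and $\one^\perp$ & \ref{sec:basis}\\
$\ip{.,.}$ & Twice the scalar product $(.,.)$ & \ref{sec:basis}
\end{tabular}

\end{document}
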